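\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
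\DeclareMathOperator{\dv}{div}

\title{Toric Boundaries from Galois Endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang and Luo proved that if a smooth complex projective variety has an int-amplified Galois endomorphism, then its maximal rationally connected fibration is a toric fibration over a smooth $Q$-abelian variety. We give a short proof of their theorem. The algebra takes place in the Cox ring of a single fiber, and the relative toric boundary is given by an explicit formula in terms of ramification divisors and their iterated pullbacks.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\bC$.

\medskip

Let $f$ be a surjective endomorphism of a projective variety $X$. One calls $f$ \emph{int-amplified} if there is an ample divisor $H$ for which $f^*H-H$ is ample, and \emph{$q$-polarized} if $H$ can be chosen with $f^*H\sim qH$, where $q>1$ is an integer. When $X$ is normal, $f$ is \emph{Galois} if it is the quotient map for a finite group $\Gal(f)\subseteq\Aut(X)$. Multiplication maps of abelian varieties and power maps of toric varieties have all three properties.

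Fakhruddin asked whether toric varieties are the only smooth rationally connected varieties with a polarized endomorphism \cite[Question~4.4]{Fakh03}. Yoshikawa showed that such varieties are of Fano type, even when the endomorphism is only int-amplified \cite{Yosh21b}. Beyond the rationally connected case, one studies the \emph{maximal rationally connected} (MRC) fibration. Its base is $Q$-abelian, by Meng and Zhang \cite{MZ18} for polarized endomorphisms and by Meng \cite{Meng20} for int-amplified ones. In the Galois case, Luo and Zhang described the endomorphisms of projective space by means of reflection groups \cite{LZ26}. Jiang and Luo then obtained the following structure theorem, of which we give a simpler proof.

\begin{theorem}[{\cite[Theorem~1.1]{JL26}}]\label{thm: main}
Suppose that a smooth projective variety $X$ has an int-amplified Galois endomorphism $f$.
\begin{enumerate}
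\item There is a toric fibration $h:X\to C$ onto a smooth $Q$-abelian variety which represents the MRC fibration of $X$.
\item Exactly one endomorphism $f_C$ of $C$ satisfies $h\circ f=f_C\circ h$. It is int-amplified, \'etale, and Galois with abelian Galois group. It is $q$-polarized whenever $f$ is.
\end{enumerate}
\end{theorem}

Toric fibrations are recalled in Definition~\ref{def: toric fibration}. Our proof also gives the more precise form of the theorem stated in \cite{JL26}, which contains \cite[Corollary~1.3]{JL26}.

\begin{corollary}\label{cor: split}
The toric structure in Theorem~\ref{thm: main} can be chosen with the following property. Write $D$ for its relative boundary, $(F,\partial F)$ for a fiber of $(X,D)$, and $T$ for the torus of $F$. There are a finite \'etale Galois cover $A'\to C$ by an abelian variety and a principal $T$-bundle $P\to A'$ such that
$$(X\times_CA',\,D\times_CA')\cong(P\times^TF,\,P\times^T\partial F)$$
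over $A'$. The projection $X\times_CA'\to A'$ is an Albanese morphism.
\end{corollary}

The proof in \cite{JL26} has three stages. The fibers over all periodic points are shown to be toric. Isotriviality is deduced from a finiteness theorem for lattice polytopes and a Hilbert scheme argument. Finally, after base changes which kill monodromy and Brauer classes, a relative Cox algebra is constructed, and its generators are split into line bundles compatibly with the covering group. We need the first stage for one fiber only. The other two are replaced by a formula for the boundary, \eqref{eq: boundary}, which makes sense on $X$ itself.

We rely on the same theorems of Meng, Yoshikawa, Birkar--Cascini--Hacon--McKernan, and Hu--Keel as \cite{JL26}. No result of \cite{JL26} is assumed, but several of its ideas are used. The action of a reflection group on the Cox ring comes from there, following \cite{AG10,LZ26}. Proposition~\ref{prop: toric} condenses part of the proof of \cite[Lemma~3.1]{JL26}; compare the Kunz-type criterion in \cite{Yosh21a}. The separation of moving and fixed generators, the use of primitive classes, and the special role of two-dimensional blocks in Proposition~\ref{prop: transport} are adapted from \cite[Lemma~2.25 and Section~4]{JL26}. Other borrowed arguments are credited where they occur.

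\medskip

\noindent\textbf{Outline of the proof.}
Let $F$ be the fiber over a fixed point of $f_C$, and let $u=f|_F$. Each ramification divisor of $u$ determines a reflection of the Cox ring of $F$, and these reflections force $F$ to be toric. The main point is that $u$ transports toric boundaries. There is a set $\cM$ of ramification divisors with the following property: if we pull back the components of \emph{any} toric boundary, discard the pullbacks whose classes are not primitive, and add $\cM$, then we obtain another toric boundary. After finitely many repetitions nothing of the initial boundary survives. Thus $F$ has a toric boundary made of iterated pullbacks of ramification divisors.

Such divisors extend to the neighboring fibers, so $h$ is a product near $F$. Since $f_C$ is expanding, $h$ is locally a product everywhere. The set $\cM$ is chosen to be invariant under the transition maps, and so the same recipe defines a boundary in all fibers at once.

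\section{Preliminaries}

Open sets are taken in the Euclidean topology unless stated otherwise. For a morphism $Y\to B$, we write $Y_b$ and $Y_U$ for the preimages of a point $b$ and of an open set $U$.

\subsection{Covers and rational connectedness}

A finite surjective morphism of normal varieties is \emph{quasi-\'etale} if it is \'etale in codimension one. A normal projective variety is \emph{$Q$-abelian} if it has a quasi-\'etale cover by an abelian variety. By purity of the branch locus, a quasi-\'etale cover of a smooth variety is \'etale.

A smooth projective rationally connected variety $F$ is simply connected and has $H^i(F,\cO_F)=0$ for $i>0$ \cite[Corollary~4.18]{Deba01}. Hence $\Pic(F)=H^2(F,\bZ)$, and this group is a lattice in $N^1(F)_{\mathbb R}$.

We quote two known results, neither of which assumes that the endomorphism is Galois.

\begin{theorem}\label{thm: known}
Let $f$ be an int-amplified endomorphism of a smooth projective variety $X$.
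\begin{enumerate}
\item All eigenvalues of $f^*$ on $N^1(X)_{\mathbb R}$ have modulus greater than one \cite[Theorem~1.1]{Meng20}.
\item The MRC fibration is represented by an equidimensional morphism $h:X\to C$ onto a $Q$-abelian variety, with irreducible rationally connected fibers. There is an int-amplified endomorphism $f_C$ of $C$ with $h\circ f=f_C\circ h$ \cite[Theorem~1.7]{Meng20}. If $f$ is $q$-polarized, so is $f_C$ \cite[Theorem~3.11]{MZ18}.
\item If $X$ is rationally connected, then it is of Fano type \cite[Corollary~1.4]{Yosh21b}, and hence its Cox ring is finitely generated \cite[Corollary~1.3.2]{BCHM10}.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Lemma~2.12]{NZ10}, \cite[Lemma~8.1, Corollary~8.2]{CMZ20}}]\label{thm: closure}
A $Q$-abelian variety $C$ has a quasi-\'etale Galois cover $\pi:A\to C$ by an abelian variety such that every surjective endomorphism of $C$ lifts to $A$.
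\end{theorem}

Since $\pi$ is finite, a lift of an int-amplified endomorphism is int-amplified.

\begin{lemma}\label{lem: expanding}
An int-amplified endomorphism $g$ of a $Q$-abelian variety $C$ has a fixed point. If $U\subseteq C$ is a nonempty open set with $g(U)\subseteq U$, then $U=C$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm: closure} we may assume that $C$ is abelian. Lift $g$ to an affine map $\widetilde g(z)=\ell(z)+c$ of the universal cover $\bC^d$. Choose $H$ such that $H$ and $g^*H-H$ are ample. The Hermitian form of $H$ defines a norm with $\|\ell(z)\|>\|z\|$ for $z\neq0$. Thus $\widetilde g^{-1}$ is a strict contraction, and so has a fixed point. Moreover, the images of any ball under the iterates of $\widetilde g$ contain arbitrarily large balls, and a large ball maps onto $C$.
\end{proof}

\subsection{The MRC fibration and the Galois action}

Let $X$, $f$, $h$, and $f_C$ be as in Theorem~\ref{thm: known}(2). Let $\pi:A\to C$ be as in Theorem~\ref{thm: closure}, and let $g:A\to A$ lift $f_C$. The next proof follows \cite[Lemma~2.5 and Proposition~2.14]{JL26}; see also \cite[Theorem~1.2]{MaZ26}.

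\begin{proposition}\label{prop: smooth}
The maps $\pi$ and $f_C$ are \'etale, and $C$ and $h$ are smooth.
\end{proposition}

\begin{proof}
Let $X^\circ\subseteq X$ be the preimage of the complement of the branch locus of $\pi$. As $h$ is equidimensional, $X\setminus X^\circ$ has codimension at least two. As $h$ has connected fibers, the \'etale cover $X^\circ\times_CA$ of $X^\circ$ is connected. Its closure is therefore the only component of $X\times_CA$ dominating $X$. Let $Y$ be the normalization of this component. By purity, $Y\to X$ is \'etale, and it is Galois with group $\Gal(\pi)$. The projection $p:Y\to A$ is equivariant, and its fibers are connected because the general one is. The pair $(f,g)$ induces a finite endomorphism $f_Y$ of $Y$ with $p\circ f_Y=g\circ p$.

Since $g$ is \'etale and $p$ has connected fibers, $Y\times_{A,g}A$ is smooth and connected. The finite map $(f_Y,p):Y\to Y\times_{A,g}A$ is therefore surjective, that is, $f_Y(Y_a)=Y_{g(a)}$ for all $a\in A$. Now $dp\circ df_Y=dg\circ dp$ shows that $g$ sends regular values of $p$ to regular values. These form a nonempty open set, so $p$ is smooth by Lemma~\ref{lem: expanding}.

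The general fiber of $p$ is rationally connected, so $\chi(Y_a,\cO_{Y_a})=1$ for all $a$. The stabilizer of $a$ in $\Gal(\pi)$ acts freely on $Y_a$, so its order divides this Euler characteristic. Hence $\pi$ is \'etale and $Y=X\times_CA$. The other assertions follow by \'etale descent.
\end{proof}

A rational curve in $C$ would lift to $A$, so there is none. Hence every automorphism of $X$ permutes the fibers of $h$ and descends to $C$.

\begin{proposition}\label{prop: galois}
Assume that $f$ is Galois, and let $K$ be the kernel of $\Gal(f)\to\Aut(C)$.
\begin{enumerate}
\item The map $f$ induces isomorphisms $X/K\cong X\times_{C,f_C}C$ and $X_y/K\cong X_{f_C(y)}$ for all $y\in C$.
\item The endomorphism $f_C$ is Galois, and $\Gal(f_C)$ is abelian.
\item The group $K$ acts faithfully on each $X_y$. A prime divisor of $X_y$ which is fixed pointwise by some $\sigma\in K\setminus\{1\}$ is the restriction of an effective divisor on $X_U$, for some neighborhood $U$ of $y$.
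\end{enumerate}
\end{proposition}

\begin{proof}
Put $G=\Gal(f)$. The group $G/K$ consists of deck transformations of the covering $f_C$, so it acts freely on $C$. The fibers of $f$ are the $G$-orbits, and $f(X_y)=X_{f_C(y)}$ for dimension reasons. It follows that $G/K$ is transitive on the fibers of $f_C$, and that the fibers of $f|_{X_y}$ are the $K$-orbits. So $f_C$ is Galois. The maps in (1) are bijective morphisms onto smooth varieties, hence isomorphisms.

Write $C=\bC^d/\Pi$, where $\Pi$ is a group of affine maps in which the translations form a normal subgroup $\Pi_0$ of finite index. If $\widetilde g$ is an affine lift of $g$, then $f_C$ acts on $\Pi=\pi_1(C)$ by $\alpha(\delta)=\widetilde g\delta\widetilde g^{-1}$. We have $\alpha^{-1}(\Pi_0)=\Pi_0$. So $\alpha$ induces an injective, hence bijective, endomorphism of $\Pi/\Pi_0$. Therefore the abelian group $\Pi_0$ maps onto $\Pi/\alpha(\Pi)\cong\Gal(f_C)$. This proves (2).

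For $\sigma\in K$, the fixed locus $X^\sigma$ is smooth with tangent spaces $(T_xX)^\sigma$. By averaging, these map onto the tangent spaces of $C$. Thus $X^\sigma\to C$ is a proper submersion, and it is differentiably trivial over a small ball $U$ around $y$. Each component of $X_y^\sigma$ is then the transverse intersection of $X_y$ with a component of $X_U^\sigma$ of the same codimension. The cases of codimension zero and one give (3).
\end{proof}

\subsection{Toric boundaries, Cox rings, and reflection groups}

\begin{definition}\label{def: toric fibration}
A smooth projective morphism $Y\to B$ is a \emph{toric fibration} if some group scheme $\cT$ over $B$ acts on $Y$ in such a way that, \'etale locally on $B$, the pair $(Y,\cT)$ and the action are the product of the base with a smooth projective toric variety and its torus. The \emph{relative boundary} is the complement of the union of the open orbits in the fibers.
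\end{definition}

By a \emph{toric boundary} of a smooth projective variety $F$ we mean the set of invariant prime divisors of some toric structure on $F$. The rigidity of toric pairs is known \cite[Proposition~4.3.1]{AWZ21}. We prove the form we need by the method of \cite{Cox95b}.

\begin{lemma}\label{lem: rigid}
Let $p:Y\to B$ be a smooth proper morphism of complex manifolds, and let $b\in B$. Let $D_1,\dots,D_e$ be effective divisors on $Y$ whose restrictions $E_1,\dots,E_e$ to $F=Y_b$ are the distinct members of a toric boundary. Then
$$(Y;D_1,\dots,D_e)|_U\cong(F;E_1,\dots,E_e)\times U$$
over some neighborhood $U$ of $b$. If the data are algebraic, we may take $U$ Zariski open and the isomorphism algebraic.
\end{lemma}

\begin{proof}
The argument is the same in both categories, and we shrink $B$ freely. Let $v_i$ be the ray generator corresponding to $E_i$. The character $\chi^m$ generates the restriction of $\cO_Y(-\sum\langle m,v_i\rangle D_i)$ to $F$. Since $H^1(F,\cO_F)=0$, cohomology and base change extends it to a generator on $Y$. This is a meromorphic function $\widetilde\chi^m$ with divisor $\sum\langle m,v_i\rangle D_i$. We choose these functions for a basis of the character lattice and extend multiplicatively.

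For each maximal cone $\tau$, put $Y_\tau=Y\setminus\bigcup_{v_i\notin\tau}D_i$. These sets cover $F$, so we may assume that they cover $Y$. The $\widetilde\chi^m$ with $m\in\tau^\vee$ are regular on $Y_\tau$ and define a morphism to the affine chart of $F$ given by $\tau$. These morphisms agree outside $\bigcup D_i$. They glue to $r:Y\to F$ with $r|_F=\mathrm{id}$ and $r^*E_i=D_i$. The morphism $(r,p):Y\to F\times B$ of smooth proper families is an isomorphism over $b$, hence over a neighborhood of $b$.
\end{proof}

Let $F$ be smooth, projective, and rationally connected, with $\dim F>0$, and put $\Lambda=\Pic(F)$. Choose line bundles representing a basis of $\Lambda$, and let $\cL_\lambda$ be their tensor product of class $\lambda$. The \emph{Cox ring} of $F$ is the graded domain $R=\bigoplus_{\lambda}H^0(F,\cL_\lambda)$. Set
$$\fm=\bigoplus_{\lambda\neq0}R_\lambda,\qquad V=\fm/\fm^2.$$
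The \emph{degrees of $V$} are the classes $\lambda$ with $V_\lambda\neq0$. A nonzero effective divisor $E$ has an equation $s_E\in\fm$, unique up to a scalar, whose image in $V$ we denote by $\bar s_E$. For $H$ ample, $\lambda\mapsto\lambda\cdot H^{\dim F-1}$ makes $R$ positively graded. So homogeneous elements of $\fm$ generate $R$ if and only if their images span $V$. A class in $\Lambda$ is \emph{primitive} if it lies in no $k\Lambda$ with $k>1$.

\begin{theorem}[{\cite{Cox95a}, \cite[Corollary~2.10]{HK00}}]\label{thm: cox}
The variety $F$ is toric if and only if $R$ is a polynomial ring. In that case every toric boundary has $\dim F+\operatorname{rank}\Lambda$ members, and their equations freely generate $R$.
\end{theorem}

\begin{lemma}\label{lem: basis}
Suppose that $F$ is toric. Then the degrees of $V$ are primitive. If $\bar s_{E_1},\dots,\bar s_{E_e}$ is a basis of $V$, then $\{E_1,\dots,E_e\}$ is a toric boundary.
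\end{lemma}

\begin{proof}
Fix a toric boundary $\{E_i'\}$. The degrees of $V$ are the classes of the $E_i'$. Take a maximal cone containing the ray of $E_i'$. The facet opposite to this ray defines a curve whose intersection number with $E_i'$ is one, so the class of $E_i'$ is primitive.

After renumbering, $E_i\sim E_i'$. The substitution $s_{E_i'}\mapsto s_{E_i}$ is a degree-preserving endomorphism of $R$ which is surjective, hence bijective. It induces an automorphism of $F=\operatorname{Proj}\bigoplus_{k\geq0}R_{kH}$ which matches the two lists of divisors.
\end{proof}

A \emph{reflection} is a linear automorphism $\gamma$ of finite order such that $\gamma-1$ has rank one.

\begin{theorem}[{\cite{ST54,Chev55}}]\label{thm: cst}
Let $V$ be a vector space of dimension $e$, and let $\Gamma\subseteq\mathrm{GL}(V)$ be a finite group generated by reflections. Then $\Sym(V)^\Gamma$ is a polynomial ring on homogeneous elements $\theta_1,\dots,\theta_e$, and $\Sym(V)$ is free of rank $|\Gamma|$ over it.
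\end{theorem}

If $\Gamma$ preserves each summand of $V=\bigoplus V_\lambda$, then every reflection acts nontrivially on just one summand. So $\Gamma$ is a product of reflection groups on the summands, and we may take
\begin{equation}\label{eq: theta}
\theta_i\in\Sym^{d_i}(V_{\lambda_i})\qquad\text{for some }\lambda_i\text{ and }d_i\geq1.
\end{equation}

\section{The fixed fiber}\label{sec: fiber}

In this section, $F$ is a smooth projective rationally connected variety of positive dimension, and $u:F\to F$ is an int-amplified Galois endomorphism with group $K$. We keep the notation $\Lambda$, $R$, $\fm$, $V$. Choosing isomorphisms $u^*\cL_\lambda\cong\cL_{u^*\lambda}$ on the basis of $\Lambda$ turns pullback into an injective ring homomorphism $\phi:R\to R$.

By Theorem~\ref{thm: known}, $R$ is finitely generated and $(u^*)^{-n}\to0$. Thus $e:=\dim V$ is finite and $\bigcap_n(u^n)^*\Lambda=0$. We fix $N\geq1$ such that
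\begin{equation}\label{eq: N}
\text{no degree of $V$ lies in }(u^N)^*\Lambda.
\end{equation}

\subsection{Mirrors and the Cox ring}

A \emph{mirror} is a prime divisor $E\subseteq F$ whose pointwise stabilizer $K_E\subseteq K$ is nontrivial. The group $K_E$ acts faithfully on the conormal bundle of $E$. It is therefore cyclic, and its order is the ramification index of $u$ along $E$. Fix a generator $\sigma_E$.

The $\sigma_E$ generate $K$. Indeed, if $K_0$ is the subgroup they generate, then $F/K_0\to F/K\cong F$ is quasi-\'etale, while $F$ is smooth and simply connected. Note also that $K$ acts trivially on $\Lambda$, since it fixes the finite-index sublattice $u^*\Lambda$.

Consequently $\sigma_E^*\cL\cong\cL$ for every line bundle $\cL$. Such an isomorphism restricts to an automorphism of $\cL|_E$, which is a scalar. So there is a \emph{unique} isomorphism $\sigma_E^*\cL\to\cL$ which is the identity on $E$. By uniqueness, these isomorphisms respect tensor products, and on a bundle pulled back by $u$ they are the natural ones. They therefore define a degree-preserving automorphism $\gamma_E$ of $R$ which lifts $\sigma_E$ and fixes $\phi(R)$ pointwise. By construction,
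\begin{equation}\label{eq: reflection}
(\gamma_E-1)R\subseteq s_ER,\qquad\gamma_E(s_E)=\zeta_Es_E,
\end{equation}
where $\zeta_E$, the eigenvalue of $\sigma_E$ on the conormal bundle, has order $|K_E|$. Let $\Gamma$ be the group generated by the $\gamma_E$.

\begin{lemma}\label{lem: invariants}
The group $\Gamma$ is finite and $R^\Gamma=\phi(R)$. Moreover, $\Gamma$ acts faithfully on $V$, and $\gamma_E$ acts as a reflection with $(\gamma_E-1)V=\bC\bar s_E$.
\end{lemma}

\begin{proof}
The fraction field of $R$ is finite over that of $\phi(R)$, because both are finitely generated of the same transcendence degree. So $\Gamma$ is finite.

Let $s\in R^\Gamma$ be nonzero and homogeneous. Its divisor is invariant under every $\sigma_E$, hence under $K$. For a mirror $E$, write $s=s_E^kt$ with $t\notin s_ER$. Then \eqref{eq: reflection} gives $(\zeta_E^{-k}-1)t\in s_ER$, so $|K_E|$ divides $k$. A $K$-invariant effective divisor whose multiplicities are divisible by the ramification indices is the pullback by $u$ of an effective divisor. Thus $s\in\phi(R)$.

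A graded $\Gamma$-stable complement to $\fm^2$ in $\fm$ generates $R$, so the action on $V$ is faithful. In particular $(\gamma_E-1)V\neq0$, and this space lies in $\bC\bar s_E$ by \eqref{eq: reflection}.
\end{proof}

Fix such a complement. It gives a graded $\Gamma$-equivariant surjection
$$\varepsilon:S:=\Sym(V)\to R.$$
Write $S^\Gamma=\bC[\theta_1,\dots,\theta_e]$ as in \eqref{eq: theta}.

\begin{proposition}\label{prop: toric}
The map $\varepsilon$ is an isomorphism, so $F$ is toric.
\end{proposition}

\begin{proof}
Let $I=\ker\varepsilon$ and $\fn=\varepsilon^{-1}(\fm)$, so that $\fn/\fn^2=V$. Averaging gives $\varepsilon(S^\Gamma)=R^\Gamma=\phi(R)$. Choose $\Lambda$-homogeneous $x_i\in\fn$ with $\phi(\varepsilon(x_i))=\varepsilon(\theta_i)$. The $e$ elements $\varepsilon(x_i)$ generate $R$, so they give a basis of $V$. Hence the $x_i$ freely generate $S$. The substitution $x_i\mapsto\theta_i$ is an isomorphism $\Theta:S\to S^\Gamma$ with $\varepsilon\circ\Theta=\phi\circ\varepsilon$.

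Let $b_1,\dots,b_{|\Gamma|}$ be a basis of $S$ over $S^\Gamma$. The $\varepsilon(b_j)$ generate the $R^\Gamma$-module $R$, which has rank $|\Gamma|$ by Galois theory. So they are linearly independent. Thus $\sum\Theta(a_j)b_j$ lies in $I$ only if every $a_j$ does, and we obtain $I\subseteq\Theta(I)S$.

By \eqref{eq: N}, $\phi^N$ induces the zero map on $V$, which means that $\Theta^N(\fn)\subseteq\fn^2$. Therefore $I\subseteq\Theta^{kN}(\fn)S\subseteq\fn^{2^k}$ for all $k$, and $I=0$. Now apply Theorem~\ref{thm: cox}.
\end{proof}

\subsection{Transporting toric boundaries}

Let $v$ be a finite surjective morphism between smooth projective rationally connected varieties, and let $\cD$ be a set of effective divisors on its target. Define
$$v^\sharp\cD:=\{v^*E:\ E\in\cD\text{ and the class of $v^*E$ is primitive}\}.$$
A class that is not primitive cannot have primitive pullback, so $(w\circ v)^\sharp=v^\sharp w^\sharp$.

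\begin{proposition}\label{prop: transport}
There is a set $\cM$ of mirrors with the following properties.
\begin{enumerate}
\item It is stable under the centralizer $Z$ of $K$ in $\Aut(F)$.
\item For every toric boundary $\cD$ of $F$, the sets $\cM$ and $u^\sharp\cD$ are disjoint, and their union is a toric boundary of $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $W=\sum_E(\gamma_E-1)V$, where $E$ runs over the mirrors. Since the $\gamma_E$ generate $\Gamma$, we have $V=V^\Gamma\oplus W$. By Lemma~\ref{lem: invariants}, $W$ is spanned by the $\bar s_E$. In view of Lemma~\ref{lem: basis}, the following two steps suffice.

\medskip

\noindent\textbf{Step 1.} We show that the equations of the members of $u^\sharp\cD$ give a basis of $V^\Gamma$.

Identify $R$ with $S$, and consider the graded vector space $V'=\fm^\Gamma/(\fm^\Gamma)^2$. It has two homogeneous bases. One is given by the $\theta_i$. Since $\phi:R\to R^\Gamma$ is an isomorphism, another is given by the equations $\phi(s_E)$ of the divisors $u^*E$ with $E\in\cD$. In either basis, the elements of primitive degree form a basis of the sum $V'_{\mathrm{prim}}$ of the pieces of primitive degree.

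The element $\theta_i$ has degree $d_i\lambda_i$, and $\lambda_i$ is primitive by Lemma~\ref{lem: basis}. So $\theta_i$ has primitive degree exactly when it is linear. The linear $\theta_i$ form a basis of $V^\Gamma$. Hence the natural map $V'\to V$ sends $V'_{\mathrm{prim}}$ isomorphically onto $V^\Gamma$, and the claim follows.

\medskip

\noindent\textbf{Step 2.} We find a $Z$-stable set of mirrors whose equations give a basis of $W$.

An element $z\in Z$ permutes the mirrors, and $K_{z(E)}=K_E$. It also lifts to an automorphism of $R$ which permutes the graded pieces. It is therefore enough to take one class $\lambda$ from each $Z$-orbit in $\Lambda$, and to find mirrors which give a basis of $W_\lambda$ and are permuted by the stabilizer $Z_\lambda$. Their translates under $Z$ then form the required set.

If $Z_\lambda$ preserves each mirror of class $\lambda$, any basis chosen from these mirrors will do. Otherwise, some $Z_\lambda$-orbit contains distinct mirrors $E$ and $E'$ of class $\lambda$. Both are components of the smooth fixed locus of $\sigma_E$, so they are disjoint. Then $\cO_E(E)\cong\cO_E(E')\cong\cO_E$, whence $h^0(F,\cO_F(E))\leq2$ and
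$$R_\lambda=\bC s_E\oplus\bC s_{E'}.$$
Any member $E''\neq E$ of the orbit is preserved by $\sigma_E$. So $s_{E''}$ is an eigenvector of $\gamma_E$, and its eigenvalue is $1$ by \eqref{eq: reflection}. As $\gamma_E$ does not fix $s_E$, its fixed space in $R_\lambda$ is a line. Hence $E''=E'$, and the orbit is $\{E,E'\}$. The vectors $\bar s_E$ and $\bar s_{E'}$ span $W_\lambda$. They are nonzero by Lemma~\ref{lem: invariants} and have different eigenvalues, so they form a basis.
\end{proof}

\begin{corollary}\label{cor: boundary}
The set $\bigsqcup_{n=0}^{N-1}(u^n)^\sharp\cM$ is a toric boundary of $F$.
\end{corollary}

\begin{proof}
Start from any toric boundary $\cD$ and apply Proposition~\ref{prop: transport}(2) $N$ times. The result is the toric boundary
$$\cM\sqcup u^\sharp\cM\sqcup\dots\sqcup(u^{N-1})^\sharp\cM\sqcup(u^N)^\sharp\cD.$$
The classes of its members are degrees of $V$, so the last set is empty by \eqref{eq: N}.
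\end{proof}

\section{Isotriviality and the relative boundary}\label{sec: family}

Let $X$ and $f$ be as in Theorem~\ref{thm: main}, and let $h$, $f_C$, and $K$ be as in Proposition~\ref{prop: galois}. Assume that $\dim X>\dim C$. Choose a fixed point $o$ of $f_C$, and put $F=X_o$ and $u=f|_F$. The endomorphism $u$ is int-amplified by restriction, and it is Galois with group $K$ by Proposition~\ref{prop: galois}. So Section~\ref{sec: fiber} applies, and we take $e$, $N$, and $\cM$ from there.

\subsection{Equivariant local triviality}

The averaging in the next proof is a Galois version of the trace argument in \cite[Lemma~3.2]{JL26}.

\begin{proposition}\label{prop: trivial}
Every point of $C$ has a neighborhood $U$ over which there is a $K$-equivariant biholomorphism $X_U\cong F\times U$.
\end{proposition}

\begin{proof}
Let $\Omega\subseteq C$ be the open set of points near which $h$ is holomorphically a product. By Proposition~\ref{prop: galois}(3), every mirror $E\subseteq F$ extends to an effective divisor over a neighborhood of $o$. The pullback of this extension by $f^n$ extends $(u^n)^*E$. So every member of the toric boundary in Corollary~\ref{cor: boundary} extends, and Lemma~\ref{lem: rigid} gives $o\in\Omega$.

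Let $y\in\Omega$, and let $t_1,\dots,t_d$ be coordinates centered at $y$. Use a product structure to lift $\partial/\partial t_j$ to a holomorphic vector field near $X_y$. Its average $\xi_j$ over $K$ is a $K$-invariant lift. Since $X_y$ is compact,
$$(x,t)\mapsto\exp(t_1\xi_1)\circ\dots\circ\exp(t_d\xi_d)(x)$$
is a $K$-equivariant biholomorphism $X_y\times U\to X_U$ over a small polydisc $U$. We may assume that the \'etale map $f_C$ is injective on $U$. Proposition~\ref{prop: galois}(1) then gives
$$X_{f_C(U)}\cong X_U/K\cong(X_y/K)\times U,$$
so $f_C(y)\in\Omega$. By Lemma~\ref{lem: expanding}, $\Omega=C$. We have thus found an equivariant trivialization near every point. As $C$ is connected, every fiber is equivariantly isomorphic to $F$.
\end{proof}

\subsection{The boundary formula}

For $y\in C$, let $\cM_y$ be the image of $\cM$ under a $K$-equivariant isomorphism $F\cong X_y$. Two such isomorphisms differ by an element of $Z$, so $\cM_y$ is well defined. Writing $y_n=f_C^n(y)$, we set
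\begin{equation}\label{eq: boundary}
\cD_y:=\bigcup_{n=0}^{N-1}\bigl(f^n|_{X_y}\bigr)^\sharp\cM_{y_n}.
\end{equation}

\begin{proposition}\label{prop: relative}
Each $\cD_y$ is a toric boundary of $X_y$. Every point of $C$ has a neighborhood $U$ with effective divisors $D_1,\dots,D_e$ on $X_U$ whose restrictions to $X_y$ are the members of $\cD_y$, for all $y\in U$.
\end{proposition}

\begin{proof}
The map $X_y\to X_{y_1}$ is the quotient by $K$. So an equivariant isomorphism $F\cong X_y$ induces an isomorphism $F\cong X_{y_1}$, and together they identify this map with $u$. We may therefore apply Proposition~\ref{prop: transport}(2) to each arrow of
$$X_y\to X_{y_1}\to\dots\to X_{y_N},$$
starting from any toric boundary of $X_{y_N}$. This shows that the union \eqref{eq: boundary} is disjoint and is contained in a toric boundary of $X_y$.

In an equivariant trivialization $F\times U'$, the members of the sets $\cM_y$ are cut out by the divisors $E\times U'$ with $E\in\cM$. Pull these back by $f^n$. The class of such a pullback in $H^2(X_y,\bZ)=\Pic(X_y)$ is locally constant in $y$, and hence so is its primitivity. Over a small ball we thus obtain divisors whose restrictions to each $X_y$ list $\cD_y$ without repetition. In particular, $|\cD_y|$ is constant on $C$. It equals $e$ at $y=o$ by Corollary~\ref{cor: boundary}. Every toric boundary of $X_y\cong F$ has $e$ members, so $\cD_y$ is a whole toric boundary.
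\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm: main} and Corollary~\ref{cor: split}]
Take $h$ and $f_C$ from Theorem~\ref{thm: known}(2). The map $f_C$ is unique because $h$ is surjective. Its other properties, and the smoothness of $C$ and $h$, are given by Theorem~\ref{thm: known}(2) and Propositions~\ref{prop: smooth} and~\ref{prop: galois}. It remains to construct the toric structure. If $\dim X=\dim C$, then $h$ is an isomorphism and we take the trivial torus and $A'=A$. Otherwise we use Section~\ref{sec: family}.

\medskip

\noindent\textbf{Step 1.} We show that $h$ becomes an associated bundle on a finite cover.

By Proposition~\ref{prop: relative}, the sets $\cD_y$ are the fibers of an unramified covering of $C$ of degree $e$. Choose a connected finite \'etale Galois cover $A'\to C$ which trivializes this covering and factors through $A$. Being \'etale over $A$, the variety $A'$ is abelian. On $X'=X\times_CA'$, the local divisors of Proposition~\ref{prop: relative} glue to divisors $D_1',\dots,D_e'$. These are algebraic by Chow's theorem, and the group $\Delta=\Gal(A'/C)$ permutes them.

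By the algebraic form of Lemma~\ref{lem: rigid} and the connectedness of $A'$, the family $(X';D_1',\dots,D_e')$ is Zariski locally trivial with fiber $(F;E_1,\dots,E_e)$, where $\{E_i\}=\cD_o$. Let $T$ be the corresponding torus of $F$, and put $\partial F=\sum E_i$.

Suppose that an automorphism $\psi$ of $F\times U$ over a Zariski open set $U\subseteq A'$ preserves each $E_i\times U$. For every character $\chi^m$, the function $\psi^*\chi^m/\chi^m$ has neither zeros nor poles, so it is a unit on $U$. These units define a morphism $U\to T$, and $\psi$ is multiplication by this morphism. Thus the transition maps define a principal $T$-bundle $P\to A'$ with
$$\Bigl(X',\sum D_i'\Bigr)\cong(P\times^TF,\,P\times^T\partial F).$$
Since the fibers of $X'\to A'$ are rationally connected, every morphism from $X'$ to an abelian variety factors uniquely through $A'$. So $X'\to A'$ is an Albanese morphism.

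\medskip

\noindent\textbf{Step 2.} We descend the torus to $C$.

Being commutative, $T$ acts on $X'=P\times^TF$. By the computation in Step~1, an automorphism of $X'$ over $A'$ which preserves each $D_i'$ is multiplication by a morphism $A'\to T$, and such a morphism is constant. Hence $T$ is the group of all these automorphisms, and so $\Delta$ normalizes $T$. Conjugation by $\delta\in\Delta$ is an algebraic automorphism of $T$, because $(\delta t\delta^{-1})\cdot\delta(x)=\delta(t\cdot x)$ for a point $x$ with free orbit.

The group scheme $T\times A'$ and its action on $X'$ are now $\Delta$-equivariant. They descend to a group scheme $\cT=(T\times A')/\Delta$ over $C$ acting on $X=X'/\Delta$. The local trivializations over $A'$ show that this action makes $h$ a toric fibration, whose relative boundary $D$ pulls back to $\sum D_i'$.
\end{proof}

We end with an example in which \eqref{eq: boundary} has more than one nonempty term and the monodromy exchanges two mirrors.

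\begin{example}
Let $B$ be an elliptic curve with a point $b_0$ of order two. On $\mathbf P^1\times\mathbf P^1\times B$, consider the commuting maps
$$\iota(z,w,b)=(z^{-1},w^{-1},b+b_0),\qquad\widetilde f(z,w,b)=(w,z^2,3b).$$
The involution $\iota$ acts freely. The map $\widetilde f$ is int-amplified and Galois, and its group $\{\pm1\}\times B[3]$ commutes with $\iota$ and does not contain it. So $\widetilde f$ descends to an int-amplified Galois endomorphism of the quotient $X$ by $\iota$, and $C=B/\langle b_0\rangle$. On the fiber over the origin, $\cM$ consists of the two mirrors $z=0$ and $z=\infty$, which the monodromy exchanges. The set $u^\sharp\cM$ consists of $w=0$ and $w=\infty$. The next pullbacks are divisible by two, so $(u^2)^\sharp\cM$ is empty.
\end{example}

\end{document}
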